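\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem*{rmk}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{question}[defi]{Question}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Oi}{\mathcal{O}_{\mathrm{imm}}}
\newcommand{\Oe}{\mathcal{O}_{\mathrm{emb}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dvol}{dvol}

\title[The distance between positive Lagrangians]{Vanishing geodesic distance on spaces of positive Lagrangians}
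\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the geodesic distance of Solomon's non-positively curved $L^2$-metric on positive Lagrangians. We show that it vanishes identically on every exact isotopy class of closed connected immersed positive Lagrangians, in every almost Calabi--Yau manifold of complex dimension at least two. It can also be degenerate for embedded Lagrangians, in an incomplete flat Calabi--Yau manifold. It is always positive under an integral bound on the phase.
\end{abstract}

\maketitle

\section{Introduction}

An almost Calabi--Yau manifold is a K\"ahler manifold $(X,\omega)$ of complex dimension $n$, not necessarily compact, with a holomorphic volume form $\Omega$. A Lagrangian $\Lambda$ in $X$ is called positive, or almost calibrated, if $\re\Omega$ restricts to a volume form on it. Exact deformations of a closed connected positive Lagrangian are described by functions with $\int_\Lambda h\re\Omega=0$, and Solomon \cite{So13} introduced the weak Riemannian metric
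\[ (h,k)=\int_\Lambda hk\,\re\Omega. \]
It is defined on each exact isotopy class $\Oe$ of embedded positive Lagrangians. It is also defined on the classes $\Oi$ of immersed ones, which are the setting of Li's work on the Thomas--Yau conjecture \cite{Li}.

Solomon proved that the sectional curvature is non-positive, and proposed to construct special Lagrangians by means of the resulting metric geometry \cite[Section 1]{So14}. This programme, formulated for arbitrary almost Calabi--Yau manifolds, expects the geodesic distance to turn an isotopy class into a metric space. The analogous statement holds for K\"ahler metrics \cite{Chen} and, in the hypercritical case, for the mirror space of almost calibrated $(1,1)$-forms \cite{CCL}. For Lagrangians, it was proved for $O(n)$-invariant spheres in Milnor fibres \cite{SY15}. Recently, Solomon and Yavetz \cite[Theorem 1.1]{SYa} proved it for embedded Lagrangians subject to a uniform bound $|\im\Omega|<\e^{-1}\re\Omega$, when $X$ is compact and the relative class of $\omega$ is proportional to a rational one.

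We show that the expectation is false in general. For immersed Lagrangians it always fails.

\begin{theorem}\label{mainthm_immersed}
Let $X$ be an almost Calabi--Yau manifold of dimension $n\geq2$, and $\Oi$ an exact isotopy class of closed connected immersed positive Lagrangians in $X$. The geodesic distance of Solomon's metric vanishes identically on $\Oi$. More precisely, any two points are joined by paths in $\Oi$ whose Hamiltonians $h_t$ make $\int\max|h_t|\,dt$ arbitrarily small.
\end{theorem}

This applies for instance to flat tori, to K3 surfaces and to quintic threefolds. The condition $n\geq 2$ is necessary: the class of the real circle in $\C/2\pi\Z$ consists of the graphs of derivatives $u'$, and the metric is the flat $L^2$-metric on functions $u$ modulo constants.

Michor and Mumford \cite{MM} suggested unbounded positive curvature as the reason why geodesic distances vanish. Solomon's curvature computation takes place in a Weinstein neighbourhood, so it is valid for immersions. Theorem \ref{mainthm_immersed} therefore shows that the distance can vanish identically with no positive curvature at all. The curvature is unbounded from below, so there is no conflict with the two-sided form of their conjecture discussed in \cite{MT}.

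Forbidding double points is not enough to restore positivity.

\begin{theorem}\label{mainthm_embedded}
For every $n\geq2$, there are a flat Calabi--Yau manifold $X$ of dimension $n$ and two disjoint embedded special Lagrangian tori in $X$ which belong to the same class $\Oe$ and are at distance zero in $\Oe$.
\end{theorem}

The manifold $X$ is incomplete. Without the positivity constraint, a similar phenomenon is known for the Hofer distance between embedded Lagrangians. That distance is non-degenerate in tame symplectic manifolds \cite{Chekanov}, but vanishes in an example due to Sikorav (see \cite{Nakamura}).

Our last result tells where short paths have to go. Let $\Theta$ be the phase of $\Lambda$, and set $\cA(\Lambda)=\int_\Lambda(\cos\Theta)^{-2}\re\Omega$.

\begin{theorem}\label{mainthm_positive}
Let $X$ be an almost Calabi--Yau manifold, and let $\Lambda_0,\Lambda_1\in\Oi$ have different images in $X$. There is $c>0$ such that every path $(\Lambda_t)$ joining them in $\Oi$ has length at least $c\,(\max_t\cA(\Lambda_t))^{-1/2}$.
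\end{theorem}

A bound on $|\tan\Theta|$ gives a bound on $\cA$. So the theorem of Solomon and Yavetz holds without its compactness and rationality assumptions.

\vspace{\baselineskip}

Our starting point for Theorem \ref{mainthm_positive} is Monclair's treatment of the $L^2$-metric on spacelike Cauchy hypersurfaces \cite{Monclair}, another non-positively curved space of submanifolds defined by an open condition on tangent planes. He chooses a splitting of the ambient space adapted to this condition, so that it becomes an explicit bound on the slope of a graph, and compares lengths in the graph chart with a fixed flat norm. The distance is then positive, and he observes that the slope bound excludes the zigzags of \cite{MM}.

Theorem \ref{mainthm_positive} follows from a comparison of the same kind. For Theorem \ref{mainthm_immersed} we construct splittings adapted to $\re\Omega$. Positivity again becomes an inequality on a slope, but the slope is now multiplied by the restriction of $\re\Omega$ to certain cylinders (formula \eqref{eqn - positivity}). Zigzags are thus allowed along cylinders on which $\re\Omega$ almost vanishes. Families of cylinders with $\re\Omega=0$ were introduced by Solomon and Yuval \cite{SY20} in order to describe geodesics.

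The equation of these cylinders is elliptic, so a rapid oscillation of $\Lambda$ extends to them with exponential decay. We use this to create the oscillation at almost no cost with cylinders on one side of $\Lambda$, and to remove it with cylinders on the other side. As in Nash's corrugations \cite{Nash}, a non-oscillating quadratic term is left over. These terms span a dense set of directions.

\vspace{\baselineskip}

We do not settle the case in which $X$ is compact and the Lagrangians are also embedded, which is the form of the question stated in \cite{SYa}.

\begin{question}
Is the geodesic distance on $\Oe$ positive when $X$ is compact?
\end{question}

By Theorems \ref{mainthm_immersed} and \ref{mainthm_embedded}, the answer becomes negative if either assumption is dropped.

\subsection*{Outline}
Section \ref{sec: manifold} contains the definitions and the proofs of Theorems \ref{mainthm_positive} and \ref{mainthm_embedded}. Adapted splittings and short paths are constructed in section \ref{sec: envelopes}, and oscillating cylinders in section \ref{sec: layers}. Theorem \ref{mainthm_immersed} is proved in section \ref{sec: vanishing}.

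\section{The space of positive Lagrangians}\label{sec: manifold}

\subsection{Basic Lagrangian vocabulary}
We write $\rho=\re\Omega$. The restriction of $\Omega$ to an oriented Lagrangian plane is $|\Omega|e^{i\Theta}\dvol$, where $|\Omega|$ is a smooth positive function on $X$ \cite{HL}. The angle $\Theta$ is the \textbf{phase}.

Let $L$ be a closed connected oriented $n$-manifold. A Lagrangian immersion $f:L\to X$ is \textbf{positive} if $f^*\rho>0$, and \textbf{special} if $\Theta=0$. A path $(f_t)$ of Lagrangian immersions is \textbf{exact}, with \textbf{Hamiltonian} $h_t\in\cC^\infty(L)$, if
\[ \omega(df_t(\cdot),\partial_tf_t)=dh_t. \]
Equivalently, $\omega$ pulls back to $dh\wedge dt$ on the product of $L$ with the time interval. An \textbf{admissible path} is a piecewise smooth exact path of positive Lagrangian immersions.

A class $\Oi$ consists of the immersions that are joined to a given one by an admissible path, modulo orientation preserving diffeomorphisms of $L$. A class $\Oe$ is defined in the same way with embeddings. The length of an admissible path is
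\[ \int\left(\int_Lh_t^2\,f_t^*\rho\right)^{\frac12}dt,\qquad\text{where }\int_Lh_t\,f_t^*\rho=0, \]
and the \textbf{geodesic distance} is the infimum of lengths. These definitions also make sense at multiply covered immersions, where $\Oi$ need not be a manifold.

We denote by $d_\infty$ the pseudo-distance on $\Oi$ given by the infimum of $\int\norm{h_t}_\infty dt$, with no normalisation of $h_t$. Since $\rho$ is closed, the number $\int_Lf_t^*\rho$ is constant, and the length of a path is at most $(\int_Lf_0^*\rho)^{1/2}\int\norm{h_t}_\infty dt$. Theorem \ref{mainthm_immersed} thus amounts to $d_\infty=0$.

\subsection{Graph coordinates}
A \textbf{chart} at a positive Lagrangian immersion $f$ is a symplectic immersion $\Psi$ from a neighbourhood of the zero section of $(T^*L,\sum dq_i\wedge dp_i)$ to $X$ which extends $f$. Charts exist by Weinstein's theorem \cite{Weinstein}. We set
\[ \Gr(U)=\Psi\circ dU. \]
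This is a positive Lagrangian immersion for $U$ in a convex $\cC^2$-neighbourhood $\cU$ of $0$ in $\cC^\infty(L)$. Up to reparametrisation of $L$, a smooth admissible path starting at $f$ has the form $\Gr(U_t)$ for small $t$, with $U_0=0$. The Hamiltonian of $\Gr(U_t)$ is $\partial_tU_t$, so straight segments give
\begin{equation}\label{eqn - flat comparison}
\forall U,U'\in\cU\qquad d_\infty(\Gr(U),\Gr(U'))\leq\norm{U-U'}_\infty.
\end{equation}

\subsection{Positive distance under a bound on the phase}
There is no global graph chart, so we replace the coordinates with integrals of differential forms.

\begin{proof}[Proof of Theorem \ref{mainthm_positive}]
Represent the path by $(f_t)_{t\in[0,1]}$. We may assume that $f_1(L)\not\subset f_0(L)$. Choose a smooth compactly supported function $\chi\geq0$ on $X$ that vanishes on $f_0(L)$ but not on all of $f_1(L)$. Then
\[ \int_Lf_1^*(\chi\rho)-\int_Lf_0^*(\chi\rho)>0. \]
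The product with $\omega$ is a pointwise isomorphism from $(n-1)$-forms to $(n+1)$-forms, so $d(\chi\rho)=\omega\wedge\gamma$ for a compactly supported form $\gamma$. Since $f_t^*\omega=0$, the formulas of Cartan and Stokes give
\[ \frac{d}{dt}\int_Lf_t^*(\chi\rho)=-\int_Ldh_t\wedge f_t^*\gamma=\int_Lh_t\,f_t^*d\gamma. \]
There is a constant $C$, independent of the path, such that
\[ |f_t^*d\gamma|\leq C|\Omega|\dvol=C(\cos\Theta)^{-1}f_t^*\rho. \]
By the Cauchy--Schwarz inequality, the derivative above is therefore at most $C\cA(f_t)^{1/2}(\int_Lh_t^2f_t^*\rho)^{1/2}$. We conclude by integrating in $t$.
\end{proof}

\subsection{Embedded tori at distance zero}
Let $Y=(\C/2\pi\Z)^2$, with coordinates $x+iy$ and $z+i\zeta$ and its flat Calabi--Yau structure:
\[ \omega=dx\wedge dy+dz\wedge d\zeta,\qquad\rho=dx\wedge dz-dy\wedge d\zeta. \]
The hypersurface $\Sigma=\{y=3+\sin z\}$ separates $Y$ into $Y^>=\{y>3+\sin z\}$ and $Y^<=\{y<3+\sin z\}$. Consider the connected open sets
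\[ Y_\pm=Y^<\cup Y^>\cup(\Sigma\cap\{\pm\zeta>0\}). \]
Let $X$ be obtained from the disjoint union of $Y_+$ and $Y_-$ by identifying the two copies of $Y^>$, and let $\pi:X\to Y$ be the natural local diffeomorphism. Two distinct points with the same image lie in the two copies of $Y^<$, which are open and disjoint, so $X$ is Hausdorff. We give $X$ the pull-back structure. The torus $\{y=\zeta=0\}\subset Y^<$ has two disjoint special Lagrangian lifts $\Lambda_\pm\subset Y_\pm$.

\begin{proof}[Proof of Theorem \ref{mainthm_embedded}]
Choose $\chi\in\cC^\infty_c((1,5))$ equal to $1$ on $[2,4]$, and set
\[ w(y,z)=\chi(y)\left(\tfrac14\sin2z-(y-3)\cos z\right). \]
On $\Sigma$ we have $w_z=\frac12\cos2z+\sin^2z=\frac12$. The map
\[ \varphi_\delta(x,y,z,\zeta)=(x-\delta w_y,\,y,\,z,\,\zeta+\delta w_z) \]
is a symplectomorphism of $Y$, equal to the identity where $y\notin(1,5)$. For $\delta>0$, the map $\varphi_{\pm\delta}$ sends $\{\zeta=0\}$ into $Y_\pm$.

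Given an integer $k\geq1$, define for $t\in[0,6]$:
\[ u_t(x)=\frac{12}{k}\,w(t,kx),\qquad g_t(x,z)=(x,u_t'(x),z,0). \]
This is an exact path of Lagrangian embeddings in $Y$, with Hamiltonian $\partial_tu_t$, and $g_t^*\rho=dx\wedge dz$. Note that $u_0=u_6=0$, and that $u_t'(x)=6$ when $t=3+\sin kx$. Now set
\[ f_t(x,z)=\begin{cases}\varphi_{-\delta}(g_t(x,z))\in Y_-&\text{if }t\leq3+\sin kx,\\ \varphi_{\delta}(g_t(x,z))\in Y_+&\text{if }t\geq3+\sin kx.\end{cases} \]
Near $\{t=3+\sin kx\}$, both expressions equal $g_t(x,z)$ and lie in $Y^>$. So $(f_t)$ is a smooth path of maps to $X$, which goes from $\Lambda_-$ to $\Lambda_+$.

For fixed $k$, the maps $\pi\circ f_t$ converge to $g_t$ in the $\cC^1$ topology as $\delta\to0$, uniformly in $t$. For small $\delta$, all the $f_t$ are therefore positive Lagrangian embeddings. Since $\varphi_{\pm\delta}$ is symplectic and independent of $t$, the Hamiltonian is still $\partial_tu_t=O(1/k)$. Letting $k\to\infty$ proves the theorem for $n=2$.

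For $n>2$, take the product of $X$ with $(\C/2\pi\Z)^{n-2}$, and the product of $f_t$ with the real torus.
\end{proof}

\section{Envelopes of Lagrangian cylinders}\label{sec: envelopes}

From now on $n\geq2$, the manifold $X$ is arbitrary, and $f:L\to X$ is a positive Lagrangian immersion. Given a chart $\Psi$ at $f$, we also write $\rho$ for $\Psi^*\rho$.

\subsection{Adapted splittings}
A \textbf{shell} is an embedding of $(-2,2)\times N$ in $L$, where $N$ is the sphere of dimension $n-1$. We set $I=(-1,1)$. Points of the shell are denoted by $(x,z)$ and covectors by $y\,dx+\zeta\,dz$, so that $\omega=dx\wedge dy+dz\wedge d\zeta$.

Fix a volume form $\nu$ on $N$ such that $dx\wedge\nu$ is positive. We use local coordinates on $N$ in which $\nu=dz_1\wedge\dots\wedge dz_{n-1}$, and in the arguments of $\rho$ we abbreviate the list $\partial_{z_1},\dots,\partial_{z_{n-1}}$ to $\partial_z$. Positivity of $f$ gives $\rho(\partial_x,\partial_z)>0$ on the zero section.

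The set $\{\zeta=0\}$ splits into Lagrangian cylinders $\{x=\text{constant}\}$, with coordinates $(y,z)$. We want $\rho$ to be very small on them.

\begin{defi}
A chart is \textbf{adapted} to the shell if $\rho(\partial_y,\partial_z)=O(y^{26})$ on $\{\zeta=0,\ x\in I\}$.
\end{defi}

\begin{prop}\label{prop - adapted}
Any chart at $f$ can be modified into a chart at $f$ adapted to a given shell. The modification is smooth in any parameters on which $f$ and the chart depend smoothly.
\end{prop}

\begin{proof}
Assume that $\rho(\partial_y,\partial_z)=O(y^{k-2})$ on $\{\zeta=0,\ x\in I\}$, which is true for $k=2$. Let $r(x,z)$ be the Taylor coefficient of $y^{k-2}$ in this function.

If $c(x,z)$ has compact support in the shell, the time one flow of the Hamiltonian $c\,y^k$ is defined near the zero section and fixes it pointwise. It sends $(x,y,z,0)$ to $(x+kc\,y^{k-1},y,z,0)+O(y^k)$. Composing the chart with this flow preserves our assumption, and over $I\times N$ it replaces $r$ with
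\[ r+k(k-1)\,c\,\rho(\partial_x,\partial_z)|_{y=\zeta=0}. \]
We define $c$ on $I\times N$ by the vanishing of this expression, and extend it by the same formula times a fixed cut-off function of $x$. The steps $k=2,\dots,27$ give an adapted chart.
\end{proof}

We fix a shell and an adapted chart until the end of section \ref{sec: layers}.

\subsection{The equation of the cylinders}
To a function $V(s,y,z)$ with small derivatives, defined for $s\in I$ and small $y$, we associate the map
\[ G(s,y,z)=(s-V_y,\,y,\,z,\,V_z), \]
written in the coordinates $(x,y,z,\zeta)$. For each $s$ it parametrises a Lagrangian cylinder, and the restriction of $\rho$ to this cylinder is measured by
\[ F(V)=\rho(\partial_yG,\partial_zG). \]
This is a smooth function of $(s,y,z)$ and of the first and second derivatives of $V$ with respect to $(y,z)$. No derivative in $s$ occurs. Since the chart is adapted, $F(0)=O(y^{26})$.

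\begin{lemma}\label{lem - elliptic}
Let $\sum p^{ij}\partial_i\partial_j$ be the second order part, at $y=0$, of the linearisation of $F$ at $V=0$. The quadratic form $p$ is definite.
\end{lemma}

\begin{proof}
At a point of the zero section, $\rho$ vanishes on the Lagrangian plane $\Pi$ spanned by $\partial_y,\partial_z$. Choose unitary coordinates on the tangent space in which $\Pi=\R^n$. Then $\Omega=i\kappa\det$ with $\kappa\in\R\setminus\{0\}$.

A Hessian $tA$ deforms the inclusion of $\Pi$ into $v\mapsto v+t\dot v$, and the formula for $G$ gives $\omega(v',\dot v)=A(v',v)$ for $v,v'\in\Pi$. In the unitary coordinates, this means that $\dot v=(M+iA)v$ for some real matrix $M$. The lemma follows from
\[ \re\big(i\kappa\det(1+tM+itA)\big)=-t\kappa\operatorname{Tr}A+O(t^2).\qedhere \]
\end{proof}

\subsection{Positivity of envelopes}
Given also a function $u(s)$, suppose that the equation
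\begin{equation}\label{eqn - envelope}
y=u'(s)+V_s(s,y,z)
\end{equation}
has a unique solution $y(s,z)$, and that it is smooth. The \textbf{envelope} of $(V,u)$ is the map $E(s,z)=G(s,y(s,z),z)$. When $V=0$, it is the graph of $du$.

\begin{lemma}\label{lem - envelope}
The envelope satisfies
\begin{equation}\label{eqn - positivity}
E^*\rho=\Big[\rho(\partial_sG,\,\partial_zG+y_z\,\partial_yG)+y_s\,F(V)\Big]\,ds\wedge\nu.
\end{equation}
If $V$ is fixed and $u=u_t$ depends on $t$, then $\omega$ pulls back to $d(\partial_tu_t)\wedge dt$.
\end{lemma}

\begin{proof}
We have $\partial_sE=\partial_sG+y_s\partial_yG$ and $\partial_{z_i}E=\partial_{z_i}G+y_{z_i}\partial_yG$, and \eqref{eqn - positivity} follows because $\rho$ is alternating.

Let $S=-sy+V+u_t(s)$. Along the envelope, $x=-S_y$, $\zeta=S_z$ and $S_s=0$. Hence $\zeta\,dz-x\,dy$ pulls back to $dS-\partial_tu_t\,dt$. It remains to note that $\omega=-d(\zeta\,dz-x\,dy)$.
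\end{proof}

\subsection{Short paths}
In what follows $\lambda$ is a real parameter \emph{of either sign}, and estimates are meant for $|\lambda|\to\infty$.

\begin{defi}\label{def - layer}
A \textbf{boundary layer} is a family of smooth functions $V=V_\lambda$, defined for $s\in I$, $z\in N$ and $\lambda y\geq-1$, with the following properties:
\begin{itemize}
\item $V=0$ for $s$ outside a fixed compact set $K\subset I$, and for $\lambda y\geq\frac12|\lambda|^{1/2}$;
\item the derivatives of $V$ of order $j\leq2$ are $O(|\lambda|^{j-4})$;
\item $F(V)=O(|\lambda|^{-13})$ for $-1\leq\lambda y\leq2|\lambda|^{1/2}$.
\end{itemize}
\end{defi}

Note that $V=0$ is a boundary layer, because the chart is adapted.

\begin{prop}\label{prop - short path}
Let $V$ be a boundary layer. For large $|\lambda|$, the envelope of $(V,0)$, extended by $f$ outside $I\times N$, is a positive Lagrangian immersion $f_V$, and
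\[ d_\infty(f,f_V)=O(\lambda^{-8}). \]
\end{prop}

\begin{proof}
We will raise a thin ridge to a height where $V$ vanishes, and pass from $0$ to $V$ along its top.

Choose a smooth function $\beta:\R\to[0,1]$ supported in $[-1,1]$, with $\beta(0)=1$. For $t\in[-2,2]$, let $m(t)$ be the mean value of $\sigma\mapsto\beta(\lambda^2(t-\sin\sigma))$. Within a period, the set where $|t-\sin\sigma|\leq\lambda^{-2}$ has measure $O(|\lambda|^{-1})$, so $m(t)=O(|\lambda|^{-1})$. The function
\[ v(t,\sigma)=\int_0^\sigma\left[\beta(\lambda^2(t-\sin\sigma'))-m(t)\right]d\sigma' \]
is periodic in $\sigma$, uniformly bounded, and zero for $t=\pm2$. Its derivatives $v_t$ and $v_{\sigma\sigma}$ are $O(\lambda^2)$. Moreover $-m\leq v_\sigma\leq1$, and $v_\sigma=1-m$ when $t=\sin\sigma$.

Let $\chi:I\to[0,1]$ be smooth, compactly supported and equal to $1$ near $K$. Set
\[ k=\lambda^{10},\qquad u_t(s)=\frac{|\lambda|^{1/2}}{\lambda k}\,\chi(s)\,v(t,ks). \]
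Then, for some constant $C$:
\begin{equation}\label{eqn - ridge}
\partial_tu_t=O(\lambda^{-8}),\qquad u_t''=O(\lambda^{12}),\qquad-C|\lambda|^{-1/2}\leq\lambda u_t'\leq|\lambda|^{1/2}+1.
\end{equation}

Since $V_s=O(|\lambda|^{-3})$ and $V_{sy}=O(\lambda^{-2})$, the right hand side of \eqref{eqn - envelope} is a contraction of the half-line $\{\lambda y\geq-1\}$. Its fixed point is smooth in $(t,s,z)$ and satisfies $-\frac12\leq\lambda y\leq2|\lambda|^{1/2}$. Differentiating \eqref{eqn - envelope} gives
\[ y_z=\frac{V_{sz}}{1-V_{sy}}=O(\lambda^{-2}),\qquad y_s=\frac{u_t''+V_{ss}}{1-V_{sy}}=O(\lambda^{12}). \]
The first term in \eqref{eqn - positivity} thus converges uniformly to the value of $\rho(\partial_x,\partial_z)$ on the zero section, and the second is $O(|\lambda|^{-1})$. So the envelope of $(V,u_t)$ is positive, and in particular it is an immersion. The same applies to the envelope of $(0,u_t)$. Both coincide with the zero section outside the support of $\chi$.

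Define $E_t(s,z)$ to be the envelope of $(0,u_t)$ where $t\leq\sin ks$, and the envelope of $(V,u_t)$ where $t\geq\sin ks$. The two definitions agree near any point with $t=\sin ks$. This is clear if $s\notin K$. If $s\in K$, then
\[ \lambda u_t'(s)=(1-m(t))|\lambda|^{1/2}>\tfrac12|\lambda|^{1/2}, \]
so near this point $y=u_t'(s)$ solves \eqref{eqn - envelope}, and both envelopes equal $(s,u'_t(s),z,0)$.

By Lemma \ref{lem - envelope}, the maps $\Psi\circ E_t$, extended by $f$, form a smooth admissible path with Hamiltonian $\partial_tu_t$. It goes from $f$ at $t=-2$ to $f_V$ at $t=2$, and \eqref{eqn - ridge} gives the estimate.
\end{proof}

We now locate the endpoint in the graph coordinates.

\begin{lemma}\label{lem - potential}
Up to reparametrisation, $f_V=\Gr(U)$, where $U\in\cU$ is supported in $I\times N$ and
\[ U(x,z)=(V+V_sV_y)(x,0,z)+O(\lambda^{-8}). \]
\end{lemma}

\begin{proof}
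When $u=0$, the solution of \eqref{eqn - envelope} is $O(|\lambda|^{-3})$ and its first derivatives are $O(\lambda^{-2})$. The envelope is then $O(\lambda^{-2})$-close to the zero section in the $\cC^1$ topology, so it is the graph of a $\cC^1$-small $1$-form.

By the proof of Lemma \ref{lem - envelope}, the form $y\,dx+\zeta\,dz$ pulls back to the differential of $xy+S=V-V_sV_y$. We can thus take
\[ U(x,z)=(V-V_sV_y)(s,y,z),\qquad\text{where } s=x+V_y,\quad y=V_s. \]
The point $(s,y)$ is at distance $O(|\lambda|^{-3})$ from $(x,0)$, and second derivatives of $V$ are $O(\lambda^{-2})$. By Taylor's formula, $V(s,y,z)=(V+2V_sV_y)(x,0,z)+O(\lambda^{-8})$, and the values of $V_sV_y$ at the two points differ by $O(\lambda^{-8})$.
\end{proof}

\section{Oscillating boundary layers}\label{sec: layers}

\subsection{Notations}
Fix a function $\psi\in\cC^\infty(N)$ and an open set $N_0\subset N$ on which $d\psi\neq0$. This is where we need $n\geq2$. By Lemma \ref{lem - elliptic}, there is a unique smooth function $\tau:I\times N_0\to\C$ such that
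\[ p(d\psi+\tau\,dy)=0,\qquad\im\tau>0. \]
Introduce two real variables $\theta,\eta$, and set $\xi=e^{i(\theta+\tau\eta)}$. A \textbf{profile} is a finite sum
\[ \sum_{j,l\geq0,\ j+l\geq1}b_{jl}\,\xi^j\bar\xi^{\,l}, \]
where each $b_{jl}$ is a polynomial in $\eta$ with coefficients in $\cC_c^\infty(I\times N_0,\C)$. The term $b_{jl}\xi^j\bar\xi^{\,l}$ is its component of \textbf{type} $(j,l)$.

Products of profiles are profiles. Differentiation in any variable, multiplication by $\eta$ and multiplication by a smooth function of $(s,z)$ preserve profiles and their types. On $\{\eta\geq-1\}$, every profile is $O(e^{-c\eta})$ for some $c>0$.

We will evaluate profiles at $\theta=\lambda\psi(z)$ and $\eta=\lambda y$. Then $\partial_y$ acts as $\lambda\partial_\eta$, and $\partial_{z_i}$ acts as $\lambda\psi_{z_i}\partial_\theta+\partial_{z_i}$. We call this last term, taken at fixed $\theta$ and $\eta$, a \textbf{slow derivative}.

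\subsection{The leading operator}
The coefficient of $\lambda^2$ in the linearisation of $F$ is
\[ P=p(d\psi\,\partial_\theta+dy\,\partial_\eta)=p(dy)\,(\partial_\eta-\tau\partial_\theta)(\partial_\eta-\bar\tau\partial_\theta). \]

\begin{lemma}\label{lem - leading operator}
The operator $P$ is surjective on profiles of each type $(j,l)$. It is bijective if $jl\neq0$. If $jl=0$, its kernel consists of the profiles whose coefficient $b_{jl}$ is independent of $\eta$.
\end{lemma}

\begin{proof}
A direct computation gives
\[ P\big(b\,\xi^j\bar\xi^{\,l}\big)=p(dy)\,\big[(\partial_\eta-2l\im\tau)(\partial_\eta-2j\im\tau)b\big]\,\xi^j\bar\xi^{\,l}. \]
On polynomials, $\partial_\eta-c$ is invertible for $c\neq0$, while $\partial_\eta$ is surjective and its kernel consists of the constants.
\end{proof}

Note that $P$ is real, and linear over functions of $(s,z)$.

\subsection{The quadratic term}

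\begin{prop}\label{prop - quadratic term}
There are a smooth function $\alpha$ and a real first order differential operator $D$ on $I\times N_0$, in which the coefficient of $\partial_x$ is $-\frac14\im\tau$, with the following property. For every real $a\in\cC_c^\infty(I\times N_0)$,
\[ d_\infty\Big(f,\ \Gr\big(W_\lambda+\lambda^{-7}D(a^2)\big)\Big)=O(\lambda^{-8})\qquad\text{as }\lambda\to\pm\infty, \]
where $W_\lambda=\lambda^{-4}a\cos(\lambda\psi)+\lambda^{-6}\alpha a^2$.

If $f$ and the adapted chart depend smoothly on parameters, then so do $\alpha$ and $D$, and the estimate is locally uniform in the parameters.
\end{prop}

\begin{rmk}
The function $W_\lambda$ is even in $\lambda$, whereas the term $\lambda^{-7}D(a^2)$ is odd, and is larger than the error.
\end{rmk}

\begin{proof}
We look for a boundary layer of the form
\[ V=\sum_{k=4}^{14}\lambda^{-k}v_k(s,z,\lambda\psi(z),\lambda y), \]
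where the $v_k(s,z,\theta,\eta)$ are real profiles that do not depend on $\lambda$ or on its sign. Expand $F(V)-F(0)$ by Taylor's formula in $y=\eta/\lambda$ and in the derivatives of $V$. This gives
\begin{equation}\label{eqn - expansion}
F(V)-F(0)=\sum_{k=4}^{14}\lambda^{2-k}(Pv_k+R_k)+O(|\lambda|^{-13}).
\end{equation}
The remainder is uniform for $-1\leq\eta\leq2|\lambda|^{1/2}$. Indeed, each of its terms contains a derivative of $V$, whose exponential decay absorbs the powers of $\eta$.

Each $R_k$ is a real profile. It is a sum of products of derivatives of profiles $v_{k_1},\dots,v_{k_d}$, with $d\geq1$ and all $k_i<k$. The coefficients are polynomials in $\eta$, smooth in $(s,z)$, which depend only on $F$ and $\psi$. A first or second derivative of $\lambda^{-k_i}v_{k_i}$ carries a power of $\lambda$ at most $2-k_i$, lowered by one for each slow derivative. A product in $R_k$ with $r$ slow derivatives in total therefore satisfies
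\begin{equation}\label{eqn - count}
\sum_{i=1}^d(k_i-2)+r\leq k-2.
\end{equation}
In particular $R_4=0$, the profile $R_5$ is linear in $v_4$, and the only nonlinear terms in $R_6$ and $R_7$ come from the pairs $(v_4,v_4)$ and $(v_4,v_5)$.

We take $v_4=a\re\xi$, and solve $Pv_k=-R_k$ successively, type by type, using Lemma \ref{lem - leading operator}. Then $v_5$ only has components with $j+l=1$, while $v_6$ and $v_7$ only have components with $j+l\leq2$. We are free to add terms $\re(c(s,z)\xi^j)$ with $j\geq1$ to $v_k$, so we can prescribe its nonconstant Fourier modes in $\theta$ at $\eta=0$. Using only $j=1$ for $v_5$, and $j\leq 2$ for $v_6$ and $v_7$, we arrange that at $\eta=0$:
\begin{equation}\label{eqn - normalisation}
v_5=0,\qquad\partial_\theta v_6=0,\qquad\partial_\theta\left(v_7+\partial_sv_4\,\partial_\eta v_4\right)=0.
\end{equation}
For $k\geq8$ we require $\partial_\theta v_k=0$ at $\eta=0$.

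Finally, multiply $V$ by a fixed smooth function of $|\lambda|^{-1/2}\eta$, equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$. This changes $V$ in the $\cC^2$ norm by less than any power of $|\lambda|^{-1}$. By \eqref{eqn - expansion} and $F(0)=O(y^{26})$, we have obtained a boundary layer.

Since $\psi$ does not depend on $s$, we have $V_sV_y=\lambda^{-7}\partial_sv_4\,\partial_\eta v_4+O(\lambda^{-8})$. Lemma \ref{lem - potential} shows that $f_V=\Gr(U)$ with
\[ U=\lambda^{-4}a\cos(\lambda\psi)+\lambda^{-6}v_6|_{\eta=0}+\lambda^{-7}\left(v_7+\partial_sv_4\,\partial_\eta v_4\right)|_{\eta=0}+O(\lambda^{-8}). \]
By \eqref{eqn - normalisation}, the coefficients of $\lambda^{-6}$ and $\lambda^{-7}$ are equal to their means in $\theta$. Let us compute these means.

The means of $v_6$ and $v_7$ are their components of type $(1,1)$, on which $P$ is bijective. The profiles $v_4$ and $v_5$ have no such component. By \eqref{eqn - count}, the $(1,1)$ component of $R_6$ comes from the pair $(v_4,v_4)$ with no slow derivative. The $(1,1)$ component of $v_6$ is thus $a^2$ times an expression independent of $a$. Its value at $\eta=0$ defines $\alpha a^2$.

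Again by \eqref{eqn - count}, the $(1,1)$ component of $R_7$ has three sources:
\begin{itemize}
\item the $(1,1)$ component of $v_6$, with at most one slow derivative;
\item the pair $(v_4,v_4)$, with at most one slow derivative;
\item the pair $(v_4,v_5)$, with no slow derivative.
\end{itemize}
By \eqref{eqn - count} and \eqref{eqn - normalisation}, the profile $v_5$ is linear in $a$ and the $\partial_{z_i}a$. So all three sources are combinations of $a^2$ and the $\partial_{z_i}(a^2)$, with coefficients independent of $a$. Hence the mean of $v_7$ at $\eta=0$ is $D'(a^2)$, where $D'$ is a first order operator that involves no derivative in $s$.

At $\eta=0$ we also have
\[ \partial_sv_4\,\partial_\eta v_4=-a\,a_s\cos\theta\,(\im\tau\cos\theta+\re\tau\sin\theta), \]
whose mean is $-\frac14\im\tau\,\partial_s(a^2)$. Setting $D=D'-\frac14\im\tau\,\partial_x$, we find
\[ U=W_\lambda+\lambda^{-7}D(a^2)+O(\lambda^{-8}). \]
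The function $W_\lambda+\lambda^{-7}D(a^2)$ is $O(\lambda^{-2})$ in the $\cC^2$ norm, so it lies in $\cU$. The estimate now follows from Proposition \ref{prop - short path} and \eqref{eqn - flat comparison}.

All the steps are smooth in parameters, and all the constants depend on finitely many derivatives of the data. This proves the last assertion.
\end{proof}

\section{The distance between immersed Lagrangians}\label{sec: vanishing}

\subsection{Directions of zero length}
We now create an oscillation with one sign of $\lambda$, and remove it with the other.

\begin{lemma}\label{lem - null directions}
Let $(f_t)_{t\in[0,T]}$ be a smooth admissible path with Hamiltonian $h_t$. Let $\Psi_t$ be a smooth family of charts at $f_t$, adapted to a fixed shell. Fix $\psi$ and $a$, and let $D_t$ be the operators of Proposition \ref{prop - quadratic term}. For either choice of sign, the functions $b_t=\pm D_t(a^2)$ satisfy
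\[ d_\infty(f_0,f_T)\leq T\max_t\norm{h_t-b_t}_\infty. \]
\end{lemma}

\begin{proof}
Fix $t<T$. For small $\delta>0$, define $\lambda>0$ by $\delta=2\lambda^{-7}$. For $r\in[0,\delta]$, let $W_{\lambda,r}$ be the function of Proposition \ref{prop - quadratic term} for the chart $\Psi_{t+r}$, and set
\[ U_r=W_{\lambda,r}+\left(\tfrac\delta2-r\right)b_{t+r},\qquad g_r=\Psi_{t+r}\circ dU_r. \]
The $U_r$ are $\cC^2$-small, so the $g_r$ are positive. Apply Proposition \ref{prop - quadratic term} with the parameter $\pm\lambda$ at $r=0$, and with $\mp\lambda$ at $r=\delta$. Since $W_{\lambda,r}$ is even in $\lambda$, we get
\[ d_\infty(f_t,g_0)+d_\infty(g_\delta,f_{t+\delta})=O(\lambda^{-8})=o(\delta). \]

The $1$-form $\omega(d\Psi_t(\cdot),\partial_t\Psi_t)$ is closed, because $\Psi_t^*\omega$ is constant, and it restricts to $dh_t$ on the zero section. On a disc bundle, it therefore has a primitive $H_t$ that extends $h_t$. The path $(g_r)$ is exact, with Hamiltonian
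\[ \partial_rU_r+H_{t+r}\circ dU_r. \]
We have $dU_r=O(\lambda^{-3})$ and $\partial_rW_{\lambda,r}=O(\lambda^{-6})$, so this Hamiltonian converges uniformly to $h_t-b_t$ as $\delta\to0$. Hence
\[ d_\infty(f_t,f_{t+\delta})\leq\delta\norm{h_t-b_t}_\infty+o(\delta). \]
The function $t\mapsto d_\infty(f_0,f_t)$ is Lipschitz, and we conclude by integrating its derivative.
\end{proof}

\subsection{Density}
Fix $f$ and a chart $\Psi$ at $f$. For each shell, Proposition \ref{prop - adapted} turns $\Psi$ into an adapted chart, and each choice of $(\psi,N_0)$ then gives an operator $D$.

\begin{lemma}\label{lem - density}
The constants and the functions $D(a^2)$, for all these operators $D$ and all $a\in\cC_c^\infty(I\times N_0)$, span a dense subspace of $\cC^0(L)$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, it is enough to show that a signed measure which annihilates these functions is zero. Write it as $g\,f^*\rho$, where $g$ is a distribution.

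Any $b\in\cC_c^\infty(I\times N_0)$ is a difference of squares: $4b=(b+\chi)^2-(b-\chi)^2$, where $\chi\in\cC_c^\infty(I\times N_0)$ equals $1$ on the support of $b$. Hence $D^*g=0$ on $I\times N_0$. This equation reads $Zg=cg$, where $c$ is a smooth function and the vector field $Z$ is the first order part of $D$. By Proposition \ref{prop - quadratic term}, $Z$ is transverse to the spheres $\{x\}\times N$.

Let $q\in L$, and let $\Pi\subset T_qL$ be a hyperplane. Concentric spheres in local coordinates give a shell whose sphere $\{0\}\times N$ passes through $q$ with tangent plane $\Pi$. We can choose $\psi$ and $N_0$ so that $q\in I\times N_0$. The corresponding field satisfies $Z(q)\notin\Pi$.

The vectors $Z(q)$ thus span $T_qL$, and $n$ of the fields form a frame near $q$. It follows that $dg=g\,\kappa$ near $q$, for some smooth $1$-form $\kappa$. By this equation, if $g$ is locally in the Sobolev space $H^m$, then it is locally in $H^{m+1}$. So $g$ is smooth.

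Uniqueness for linear differential equations now shows that the zero set of $g$ is open. It is also closed, and it is not empty because $\int_Lg\,f^*\rho=0$. Since $L$ is connected, $g=0$.
\end{proof}

\subsection{Vanishing distance}

\begin{proof}[Proof of Theorem \ref{mainthm_immersed}]
Let $f$ be a positive Lagrangian immersion, $\Psi$ a chart at $f$, and $h\in\cC^\infty(L)$. We first show that
\begin{equation}\label{eqn - zero derivative}
d_\infty(f,\Gr(\delta h))=o(\delta)\qquad\text{as }\delta\to0^+.
\end{equation}
Let $\e>0$. By Lemma \ref{lem - density}, there are a constant $c$ and functions $h_j=\pm D^j(a_j^2)$, for $1\leq j\leq m$, such that
\[ \norm{h-c-h_1-\dots-h_m}_\infty\leq\e. \]

For small $r\in\R^m$, set $f_r=\Gr(\sum r_jh_j)$. Composing $\Psi$ with the fibrewise translation by $\sum r_jdh_j$ gives a chart at $f_r$. We adapt it to the $j$-th shell by Proposition \ref{prop - adapted}. This yields operators $D^j_r$, smooth in $r$, with $D^j_0=D^j$.

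Join $0$ to $(\delta,\dots,\delta)$ by increasing one coordinate at a time. On the $j$-th segment, the Hamiltonian is $h_j=\pm D^j_r(a_j^2)+O(\delta)$. By Lemma \ref{lem - null directions}, the endpoints of this segment are at distance $O(\delta^2)$. Together with \eqref{eqn - flat comparison} and the fact that constants do not change graphs, this gives
\[ d_\infty(f,\Gr(\delta h))\leq\e\delta+O(\delta^2). \]
Since $\e$ is arbitrary, \eqref{eqn - zero derivative} follows.

Now let $(f_t)$ be any smooth admissible path. In a chart at $f_t$, the immersion $f_{t+\delta}$ is a reparametrisation of $\Gr(U_\delta)$, where $U_\delta=\delta h+O(\delta^2)$ for some $h\in\cC^\infty(L)$. By \eqref{eqn - flat comparison} and \eqref{eqn - zero derivative}, we have $d_\infty(f_t,f_{t+\delta})=o(\delta)$. The Lipschitz function $t\mapsto d_\infty(f_0,f_t)$ has zero right derivative everywhere, so it vanishes. Any two points of $\Oi$ are joined by a concatenation of such paths, hence $d_\infty=0$.
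\end{proof}

\end{document}
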